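\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repeatMain}{Theorem \ref{thm:main}}

\title{Monotonic Simplification of Trivial Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure a braid word by its number of overpasses, and consider a single move, which slides one strand across a neighbouring group of strands and never increases this number. We prove that every word with $m$ overpasses representing the trivial $n$-strand braid can be reduced to the empty word by at most $203n^3m^4$ such moves. This answers a question of Vernitski.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about any diagrammatic calculus is whether a diagram of the trivial object can be simplified without first being made more complicated. For knot diagrams and Reidemeister moves it cannot. Dynnikov \cite{Dynnikov} showed that it can if one uses grid diagrams and exchange moves instead, and Lackenby \cite{Lackenby} used this to obtain a polynomial bound on the number of Reidemeister moves needed to untangle an unknot.

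Vernitski \cite{Vernitski} recently showed that braid words behave like knot diagrams in this respect. There are words for the trivial braid that cannot be untangled without adding crossings, even using arbitrary moves on a bounded number of strands. Pointing to Dynnikov's theorem, he asks in Section 8 of that paper whether there is a natural family of moves on braid words, and a natural complexity, for which every trivial braid can be simplified monotonically.

Several known procedures come close. Dynnikov's theorem, and the theorem of Birman and Menasco \cite{BM} on closed braids, can be applied to the closure of a braid, but their moves are moves on links and do not preserve the braid. Dehornoy's handle reduction \cite{Dehornoy} reroutes one strand at a time and untangles every trivial braid, but it can lengthen the word. The greedy normal form \cite[Chapter 9]{Epstein} does give a procedure that never lengthens a word, provided that all $n!$ permutation braids and their inverses count as single letters. Its rules come from the lattice operations in the symmetric group, and one letter can hold $\binom n2$ crossings.

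We give an answer with one geometric move and with the complexity that corresponds to the size of a grid diagram. For $1\leq i,j\leq n$, let $a_{ij}$ be the braid in which the strand in position $i$ moves to position $j$, passing over the strands in its way. Thus
\[
a_{ij}=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1}\quad\text{and}\quad a_{ji}=a_{ij}^{-1}\qquad(i<j),
\]
and $a_{ii}$ is trivial. We call $a_{ij}$ an \emph{overpass} if $i\neq j$, and the \emph{length} of a word in overpasses is its number of letters. An ordinary braid word with $m$ crossings is such a word of length $m$, since $\sigma_i=a_{i,i+1}$ and $\sigma_i^{-1}=a_{i+1,i}$.

Suppose that between two successive overpasses of one strand, a fixed group of strands stays immediately to one side of it. A \emph{slide} takes this part of the strand across to the other side of the group (see Definition \ref{def:slide}). It preserves the braid and never increases the length.

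\begin{theorem}
\label{thm:main}
Every word of length $m$ in overpasses that represents the trivial $n$-strand braid can be reduced to the empty word by at most $203n^3m^4$ slides.
\end{theorem}

The theorem does not say that the number of crossings is monotone. This number may go up, although it never exceeds $(n-1)m$ in any word of the sequence.

The proof records a braid word as a family of arcs in a punctured plane, and simplifies all of them at once by surgery along one fixed arc. This surgery is due to Hatcher \cite{Hatcher}. It also underlies Mosher's combing of mapping class groups \cite{Mosher} and the unicorn paths of Hensel, Przytycki and Webb \cite{HPW}. Our observation is that each surgery is a slide. We count the surgeries by Rauzy induction, grouping the steps of a spiral together as in the work of Agol, Hass and Thurston \cite{AHT} and of Dynnikov and Wiest \cite{DW}. The length of a spiral is bounded by a form of the annular projections of Masur and Minsky \cite{MM}. We prove the versions of these tools that we need.

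Section \ref{sec:words} defines slides and translates them into the language of arcs. Section \ref{sec:combing} shows that slides can shorten any non-empty word for the trivial braid. Section \ref{sec:counting} bounds the number of slides used and proves Theorem \ref{thm:main}. Section \ref{sec:supp} gives a bound independent of $n$ for ordinary braid words, and a version for split braids.

\section{Overpass words and spiders}
\label{sec:words}

Throughout, $n\geq2$, and a \emph{word} is a word in the $a_{ij}$.

\subsection{Slides}

Label each strand by its initial position. A word with $m$ letters determines left-to-right orders $o_0,\dots,o_m$ on the strands, where $o_t$ is the order at \emph{time} $t$, that is, after $t$ letters. It also determines strands $P_1,\dots,P_m$, where $P_t$ is the strand that \emph{moves} in the $t$-th letter. The orders $o_{t-1}$ and $o_t$ agree once $P_t$ is deleted. Conversely, any sequence of orders and moving strands with this property determines a word.

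\begin{definition}
\label{def:slide}
Suppose that the strand $P$ moves in letters $s<t$ and in no letter between them. Let $B$ be a non-empty set of strands which, in each of $o_s,\dots,o_{t-1}$, occupy the $|B|$ positions immediately to the right of $P$. In each of these orders, put $P$ immediately to the right of $B$ instead. Keep the other orders and all the moving strands, and delete any letters $a_{ii}$ from the resulting word. This operation, or the same with left and right interchanged, is a \emph{slide}.
\end{definition}

The strands of $B$ may be permuted during this period, and other strands may pass over the whole of $B\cup\{P\}$.

When $t=s+1$, slides replace $a_{ij}a_{jk}$ by $a_{ij'}a_{j'k}$ for any $j'\neq j$. Taking $j'=i$ merges the two letters, and cancels them if $k=i$. As an example, the relator $\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$ becomes $a_{13}a_{12}a_{31}a_{32}$ after two merges. Sliding the first strand across the other two gives $a_{23}a_{32}$, and one more slide gives the empty word.

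\subsection{Spiders}

Let $\Sigma$ be the plane with punctures $p_k=(k,0)$ for $0\leq k\leq n$. We regard it as a sphere with one further puncture $\infty$. The punctures $p_1,\dots,p_n$ correspond to the strands, and $p_0$ marks the edge of the diagram.

A \emph{ray} is an isotopy class of simple arcs from $\infty$ to some $p_k$. We fix a complete hyperbolic metric of finite area on $\Sigma$ and represent rays by geodesics. Distinct rays with disjoint representatives then have disjoint geodesics. The \emph{standard} ray to $p_k$ is the class of the upward vertical half-line at $p_k$. We write $\rho_0$ for the standard ray to $p_0$.

\begin{definition}
A \emph{spider} is a set of $n+1$ disjoint rays, one to each $p_k$, that includes $\rho_0$.
\end{definition}

The complement of a spider is an ideal polygon. Reading its rays in order around $\infty$, starting after $\rho_0$, gives a linear order on the strands. We choose the direction so that the spider $x_0$ of standard rays gives the order $1,\dots,n$.

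\begin{lemma}
\label{lem:gaps}
Delete the ray of one strand $P$ from a spider. For each of the $n$ places at which $P$ can be inserted into the order of the other strands, exactly one ray completes the remaining rays to a spider with that order. These $n$ rays are pairwise disjoint.
\end{lemma}
\begin{proof}
The complement of the remaining rays is an ideal polygon with one interior puncture, that of $P$. It has $n$ corners at $\infty$, one for each place. In a once-punctured polygon there is one isotopy class of simple arcs from each corner to the puncture, and these arcs can be drawn disjointly.
\end{proof}

A word describes a motion of $p_1,\dots,p_n$. In each letter the moving point travels through the lower half-plane, while the points that it passes shift sideways. Extend the motion to a compactly supported isotopy $h_t$ of the plane that fixes the points with first coordinate at most $1/2$, and put $x_t=h_t^{-1}(x_0)$. Then $x_t$ is a spider with order $o_t$. The moving point never meets the vertical half-lines of the others, so $x_{t-1}$ and $x_t$ differ at most in the ray of $P_t$.

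By Lemma \ref{lem:gaps}, this is a bijection between words with moving strands $P_1,\dots,P_m$ and sequences of spiders $x_0,\dots,x_m$ in which $x_{t-1}$ and $x_t$ differ at most in the ray of $P_t$. The $t$-th letter is trivial exactly when $x_{t-1}=x_t$.

Two words represent the same braid if and only if they have the same final spider. Indeed, the braid group is the mapping class group of a disc containing $p_1,\dots,p_n$. It injects into the mapping class group of $\Sigma$ because there are two punctures outside the disc \cite[Theorem 3.18]{FM}. A braid that preserves $x_0$ fixes $\rho_0$ and hence each ray, so it is trivial because the rays cut $\Sigma$ into a polygon.

\subsection{Slides as changes of a ray}

The letters in which a strand moves divide the times $0,\dots,m$ into intervals, which we call the \emph{edges} of that strand. They are the vertical edges when the word is drawn with each overpass horizontal. The strand has a constant ray $\rho_e$ during each edge $e$. An edge is \emph{interior} if it contains neither $0$ nor $m$. Edges of different strands \emph{coexist} if they have a time in common, and in that case their rays are disjoint.

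\begin{lemma}
\label{lem:slide}
Let $e$ be an interior edge of a strand $P$. Let $\rho'\neq\rho_e$ be a ray to the same puncture that is disjoint from $\rho_0$ and from the ray of every edge coexisting with $e$. Replacing $\rho_e$ by $\rho'$ during $e$, and deleting trivial letters, is a slide. Every slide arises in this way. In particular, slides preserve the braid.
\end{lemma}
\begin{proof}
The replacement gives a sequence of spiders with the same moving strands and the same final spider. By Lemma \ref{lem:gaps}, the rays $\rho_e$ and $\rho'$ are disjoint, so they divide the sphere into two discs. Let $D$ be the one not containing $p_0$, and let $B$ be the set of strands whose punctures lie inside $D$. This set is non-empty because $\rho'\neq\rho_e$.

At each time in $e$, the rays of $B$ lie in $D$, and the rays of the strands not in $B\cup\{P\}$ lie outside it. The disc $D$ has a single corner at $\infty$. So the rays of $B$ are exactly those between $\rho_e$ and $\rho'$ in the order at $\infty$, and the orders change as in Definition \ref{def:slide}.

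Conversely, consider a slide of $P$ across $B$ during $e$. At the first time in $e$, Lemma \ref{lem:gaps} provides a ray $\rho'$ for $P$ on the other side of $B$. We show that it stays disjoint from the other rays throughout $e$. Suppose this holds just before a strand $Q$ moves. Cut $\Sigma$ along $\rho'$ and all current rays except that of $Q$. The result is two polygons, one on each side of $\rho_e\cup\rho'$, and one of them contains the puncture of $Q$. The condition on $B$ says that the new place of $Q$ is represented by a corner of this polygon. There is a ray from that corner to the puncture within the polygon, and by Lemma \ref{lem:gaps} it is the new ray of $Q$. Thus the new ray is disjoint from $\rho'$.
\end{proof}

\section{Shortening a word}
\label{sec:combing}

Let $\gamma$ and $\rho$ be distinct rays. Number their intersection points $1,\dots,N$ along $\rho$, starting from its finite puncture. Call the point $r$ a \emph{record} if $\gamma$, traversed from $\infty$, reaches $r$ before any of $1,\dots,r-1$. Write $U(\rho,\gamma)$ for the number of records, and put $U(\gamma,\gamma)=0$.

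\begin{proposition}
\label{prop:shorten}
Let $W$ be a non-empty word in overpasses representing the trivial braid. Let $P$ be a strand that moves in $W$, and let $\gamma$ be its standard ray. Then $W$ can be turned into a shorter word by at most
\[
\sum_e\bigl(U(\rho_e,\gamma)+1\bigr)
\]
slides, where the sum is over the interior edges of $W$.
\end{proposition}
\begin{proof}
We describe a sequence of replacements as in Lemma \ref{lem:slide} after which every letter in which $P$ moves is trivial. Stopping as soon as any letter becomes trivial gives the required slides. Throughout, $\rho_e$ denotes the ray of $e$ in the original word.

Let $z_1,\dots,z_M$ be the points where $\gamma$ crosses the rays of edges, in order from $\infty$. Let $\gamma_k$ be the part of $\gamma$ from $\infty$ to $z_k$, with $\gamma_0$ empty. Let $\rho$ be $\rho_0$ or the ray of an edge. If $\rho=\gamma$ or $\rho$ misses $\gamma_k$, put $\rho^k=\rho$. Otherwise let $z$ be the point of $\rho\cap\gamma_k$ that is nearest, along $\rho$, to the finite puncture of $\rho$. Call the part of $\rho$ from $z$ to that puncture its \emph{tail}. Let $\rho^k$ follow $\gamma$ from $\infty$ to $z$ and then follow the tail. This arc is simple, so it defines a ray.

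\textbf{Claim:} If $\rho$ and $\rho'$ are disjoint and end at different punctures, then $\rho^k$ and $(\rho')^k$ have disjoint representatives.

\textbf{Proof of claim:} If either ray is $\gamma$, neither is changed. Otherwise regard a ray that misses $\gamma_k$ as its own tail. The two tails are disjoint and meet $\gamma_k\cup\{\infty\}$ only in their initial points. Together with $\gamma_k$ they therefore form an embedded tree rooted at $\infty$. The two new arcs are the paths from the root to two different leaves. They share at most an initial segment, along which they can be pushed apart. $\square$

Since $W$ is trivial, $x_m=x_0$. The ray of a non-interior edge thus belongs to $x_0$ and does not cross $\gamma$, so it is unchanged for every $k$. The same holds for $\rho_0$. By the claim, giving each edge $e$ the ray $\rho_e^k$ defines a word $W_k$ with the same moving strands, and $W_0=W$.

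In passing from $W_{k-1}$ to $W_k$, the ray of $e$ changes only if $z_k$ lies on $\rho_e$ and is a record there. In that case no edge $f$ coexisting with $e$ has $z_k\in\rho_f$, so $\rho_f^{k-1}=\rho_f^k$. By the claim, $\rho_e^k$ is disjoint from this ray and from $\rho_0$. We may therefore make the changes one edge at a time, and Lemma \ref{lem:slide} applies to each. In reaching $W_M$, the ray of $e$ is changed at most $U(\rho_e,\gamma)$ times.

Now consider the ray in $W_M$ of an edge that does not belong to $P$. Its tail does not cross $\gamma$, so it can be pushed off $\gamma$ towards the side on which the tail leaves. By Lemma \ref{lem:slide}, we may then replace the ray of each interior edge of $P$ by $\gamma$, using at most one further replacement per edge. After this $P$ has the ray $\gamma$ at all times, so every letter in which it moves is trivial.
\end{proof}

By induction on length, this already shows that slides untangle every trivial braid.

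\section{Counting the slides}
\label{sec:counting}

In this section $x_0,\dots,x_m$ are the spiders of a word, $\gamma$ is a ray of $x_0$, and $\rho\neq\gamma$ is a ray of $x_t$ for some $t<m$. Let $N=|\rho\cap\gamma|$. Although we can only bound $N$ exponentially, we will show that the number of records is polynomial.

\subsection{Intersections and spirals}

\begin{lemma}
\label{lem:size}
We have $2N\leq2^m$.
\end{lemma}
\begin{proof}
Let $S_s$ be the number of points where $\gamma$ crosses $x_s$, so $S_0=0$. By Lemma \ref{lem:gaps}, a ray of $x_s$ that is not in $x_{s-1}$ is a diagonal of the ideal polygon $\Sigma\setminus x_{s-1}$. The ray $\gamma$ meets this polygon in at most $S_{s-1}+1$ geodesic segments, each of which crosses the diagonal at most once. Hence $S_s\leq2S_{s-1}+1$, and $N\leq S_t\leq2^t-1$.
\end{proof}

\begin{lemma}
\label{lem:spiral}
Let $\tilde\gamma$ and $\tilde\rho$ be lifts of $\gamma$ and $\rho$ to $\mathbb H^2$, and let $g$ be a non-trivial covering transformation. If $\tilde\gamma$ crosses each of $\tilde\rho,g\tilde\rho,\dots,g^k\tilde\rho$, then $k\leq m$.
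\end{lemma}
\begin{proof}
We may assume $k\geq2$. By a translate we mean an image under a power of $g$. Call a lift of a ray \emph{short} if its endpoints lie in one component of $\partial\mathbb H^2\setminus\operatorname{Fix}(g)$. A lift does not cross its own translates. So for a short lift, the open interval of that component between its endpoints contains at most one point of each $g$-orbit. It follows that a short lift crosses at most two translates of any geodesic. Each of $\tilde\gamma$ and $\tilde\rho$ crosses at least three translates of the other, so neither is short.

If $g$ were parabolic, both lifts would end at its fixed point and could not cross. So $g$ is hyperbolic, and we take it to be $z\mapsto\lambda z$ in the upper half-plane. Lifts of rays end at cusps, which are not fixed by $g$. Thus a lift that is not short crosses the axis of $g$, and has endpoints $-\lambda^a$ and $\lambda^b$ for some real $a,b$. Call $b-a$ its \emph{twist}.

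A lift with parameters $(a,b)$ crosses the $i$-th translate of a lift with parameters $(a',b')$ exactly when $i$ lies strictly between $a-a'$ and $b-b'$. The length of this interval is the absolute difference of their twists. Hence the twists of $\tilde\gamma$ and $\tilde\rho$ differ by more than $k$, while lifts of equal or disjoint rays have twists differing by at most $1$.

The axis projects to a closed geodesic. This crosses every spider, since the complement of a spider is simply connected. For $0\leq s\leq t$ we can therefore choose a lift $\ell_s$ of a ray of $x_s$ that crosses the axis, with $\ell_0=\tilde\gamma$ and $\ell_t=\tilde\rho$. Any two rays of $x_{s-1}\cup x_s$ are equal or disjoint by Lemma \ref{lem:gaps}. So the twists of $\ell_0$ and $\ell_t$ differ by at most $t$, and $k<t<m$.
\end{proof}

\subsection{Bands}

Assume $N\geq1$. For $1\leq r\leq N$, let $J_r$ be a segment of $\rho$ that contains exactly the intersection points $1,\dots,r$. These points cut $\gamma$ into two \emph{end arcs} and $r-1$ \emph{returning arcs}. At each point, one end of an arc is attached to the left side of $J_r$ and one to the right side.

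A \emph{band} of \emph{width} $u$ is a family of $u$ parallel returning arcs, attached at each of its two ends to $u$ consecutive points on one side of $J_r$. We also regard each end arc as a band of width $1$, with only one attached end. Since $\Sigma$ is orientable, a band that joins the left side of $J_r$ to the right side preserves the order of the points.

\begin{lemma}
\label{lem:bands}
For $r=N$, the arcs can be divided into at most $d=3n+3$ bands.
\end{lemma}
\begin{proof}
Cutting $\Sigma$ along $\rho$ gives an ideal bigon with $n$ interior punctures. The returning arcs are disjoint, and are essential in it because they are geodesic. Each isotopy class of them is a band. Shrink each side of the bigon to a marked point, and open each ideal vertex into a boundary segment. The classes become distinct edges of a triangulation of a disc with two boundary vertices and $n$ interior vertices. Such a triangulation has $3n+1$ edges, including those on the boundary. The end arcs give two more bands.
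\end{proof}

Starting from $r=N$, we now decrease $r$ in \emph{steps}. Consider the two bands attached at the point $r$, one on each side. They are different bands. Otherwise both ends of one band would be attached to the same points in the same order, and $\gamma$ would contain a closed curve.

Let their widths be $u\geq v$. Call the band of width $u$ the \emph{winner} and the other the \emph{loser}. In a tie, take the winner to be a band of returning arcs if possible. (If both are end arcs then $r=1$, and this is the last step.) The step replaces $r$ by $r-v$. The arcs of the loser are joined to the last $v$ arcs of the winner, and we regard the resulting band of width $v$ as the continuation of the loser. The winner is left with width $u-v$, and disappears if $u=v$. If it does not disappear, it is still attached at the last point. We stop when $r=0$.

No step creates a band or increases a width.

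\begin{lemma}
\label{lem:records}
The number of steps is at least $U(\rho,\gamma)$.
\end{lemma}
\begin{proof}
It is enough to show that the points $r-v+1,\dots,r$ removed in one step include at most one record. This is clear if $v=1$. If $v\geq2$, only returning arcs are attached at these points. So the first point of $J_r$ reached by $\gamma$ is among $1,\dots,r-v$, and none of the removed points is a record.
\end{proof}

\subsection{The bound}

A \emph{phase} is a maximal sequence of consecutive steps with the same winner.

\begin{lemma}
\label{lem:phaseLength}
Each phase has at most $2dm$ steps.
\end{lemma}
\begin{proof}
Suppose that at the start of the phase the winner has width $u$ and is attached at $r$ on the left. If it is an end arc, the phase has one step. If its other end is also on the left, then each step transfers one end of a band from the right side to the left, so there are at most $2d$ steps.

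Otherwise, for some $\tau\geq1$, the winner joins the point $j$ on the left to the point $j-\tau$ on the right, for $r-u<j\leq r$. The last $\tau$ points on the right are occupied by at most $2d$ ends of other bands. Each step moves the last of these ends to the place next to the right-hand end of the winner, so it permutes them cyclically. A full cycle takes at most $2d$ steps and reduces the width of the winner by $\tau$. The phase therefore has at most $2dk$ steps, where $k=\lceil u/\tau\rceil$.

At the start of the phase, a subarc of $\gamma$ runs through the winner $k$ times in succession, visiting $r,r-\tau,\dots,r-k\tau$. Choose a lift $\tilde\rho$ of $\rho$. The lift of the winner that starts on the left of $\tilde\rho$ ends on $g\tilde\rho$ for some covering transformation $g$. We have $g\neq1$ because two geodesics in $\mathbb H^2$ cross at most once. Lifting the subarc gives a lift of $\gamma$ that crosses $\tilde\rho,g\tilde\rho,\dots,g^k\tilde\rho$. Hence $k\leq m$ by Lemma \ref{lem:spiral}.
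\end{proof}

\begin{lemma}
\label{lem:phases}
There are at most $d(d+1)m$ phases.
\end{lemma}
\begin{proof}
Call a phase \emph{productive} if the winner ends with at most half of its initial width, which includes the case where it disappears. Each band starts with width at most $N$. It can therefore win at most $\log_2(2N)$ productive phases, and this is at most $m$ by Lemma \ref{lem:size}. So there are at most $dm$ productive phases. The last phase is one of them.

Consider two consecutive unproductive phases. Let the winner of the first end with width $v$, and let the winner of the second go from width $u$ to width $u'$. The first winner loses the first step of the second phase, so $u-u'\geq v$. Since $u'>u/2$, we get $u'>v$. Thus the final widths of the winners strictly increase along any run of unproductive phases. No band ever gets wider, so these winners are all different, and the run has at most $d$ phases. Every maximal run is followed by a productive phase, which gives the bound.
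\end{proof}

\begin{repeatMain}
Every word of length $m$ in overpasses that represents the trivial $n$-strand braid can be reduced to the empty word by at most $203n^3m^4$ slides.
\end{repeatMain}
\begin{proof}
Suppose the word is non-empty, and choose $\gamma$ as in Proposition \ref{prop:shorten}. Since $n\geq2$, we have $d\leq9n/2$ and $d+1\leq5n$. By Lemmas \ref{lem:records}, \ref{lem:phaseLength} and \ref{lem:phases}, each interior edge $e$ satisfies
\[
U(\rho_e,\gamma)+1\leq2d^2(d+1)m^2+1\leq203n^3m^2.
\]
There are fewer than $m$ interior edges, so at most $203n^3m^3$ slides produce a shorter word. This word still represents the trivial braid by Lemma \ref{lem:slide}. After at most $m$ repetitions the word is empty.
\end{proof}

\section{Supplementary Results}
\label{sec:supp}

For ordinary braid words, the number of strands can be removed from the bound.

\begin{theorem}
Every word of length $m$ in the $\sigma_i^{\pm1}$ that represents the trivial braid, on any number of strands, can be reduced to the empty word by at most $203m^7$ slides.
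\end{theorem}
\begin{proof}
The indices $i$ for which $\sigma_i^{\pm1}$ does not occur divide the strands into consecutive groups. Consider a group of $n'\geq2$ strands, and let the letters that involve it form a word of length $m'$. This word represents the trivial braid. Each of its $n'-1$ generators occurs at least twice, since a single occurrence would make the permutation non-trivial. So $m'\geq2(n'-1)\geq n'$, and Theorem \ref{thm:main} removes these letters by at most $203(m')^7$ slides. Letters in other groups do not affect the condition in Definition \ref{def:slide}, so these are also slides of the whole word. Summing over the groups gives the result.
\end{proof}

Dynnikov \cite{Dynnikov} also showed that a split link can be made visibly split without enlarging its grid diagram. The corresponding statement holds for braids and slides.

\begin{theorem}
Let $1\leq q<n$, and let $W$ be a word in overpasses representing a braid in the subgroup generated by the $\sigma_i$ with $i\neq q$. Then slides turn $W$ into a word in which every letter $a_{ij}$ has either $i,j\leq q$ or $i,j>q$.
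\end{theorem}
\begin{proof}
We use induction on length. Let $\gamma$ be the geodesic from $\infty$ to $\infty$ that is isotopic to the vertical line between $p_q$ and $p_{q+1}$, with either orientation. The braid preserves $\gamma$, so both $x_0$ and $x_m$ are disjoint from it.

Define $W_0,\dots,W_M$ from $\gamma$ as in the proof of Proposition \ref{prop:shorten}. That construction used only that $\gamma$ is a simple geodesic starting at $\infty$ and crossing neither $x_0$ nor $x_m$. So we again pass from $W_0$ to $W_M$ by replacements as in Lemma \ref{lem:slide}. If a letter becomes trivial on the way, we have shortened the word and the inductive hypothesis applies. Otherwise we reach $W_M$ by slides, and all of its rays are disjoint from $\gamma$. The strands $1,\dots,q$ then occupy the first $q$ positions at all times, as required.
\end{proof}

\end{document}
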